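\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dn}[1]{^{\downarrow #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal Interdependent Auctions on the Fly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single item is sold to $n$ bidders with interdependent values that are submodular over signals (SOS). When signals are binary, the best approximation to welfare that a truthful mechanism can guarantee is $2$. Amer and Talgam-Cohen [2021] proved this by filling in an allocation table over all $2^n$ signal profiles, and asked whether the ratio can be attained efficiently, from the reported profile alone. The best ratio known for an efficient mechanism is $3$.

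We answer their question affirmatively, with a universally truthful $2$-approximation that makes $O(n^2)$ value queries and tosses one fair coin. The mechanism needs much less than SOS. It suffices that, for any two signals, the values obtained by dropping one or the other add up to at least the full value. If this holds only up to a factor $\beta$, the mechanism achieves $2\beta$, which is again optimal. With truthfulness in expectation, the same guarantees extend to signal spaces of any finite size, provided that each bidder influences her rivals through a single threshold. The main tool is an adaptive rule, in which the highest bidder is denied the item whenever two bidders with high signals can stand in for her.
\end{abstract}

\section{Introduction}

\noindent{\bf Interdependent values.}
In the interdependent values (IDV) model of Milgrom and Weber~\cite{MW82}, each bidder observes a private signal, and her value is a publicly known function of everyone's signals. A firm bidding for a drilling right, for instance, cares about the outcome of its competitors' surveys as well as its own. Even with one item for sale, efficiency and truthfulness then conflict. A truthful auction cannot reduce a bidder's chance of winning when she reports better news, yet her news may help a rival more than it helps her.

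\vspace{1ex}
\noindent{\bf Approximation under SOS.}
Eden et al.~\cite{EFFGK19} showed that this conflict costs only a constant factor if the valuations are \emph{submodular over signals (SOS)}. They gave a $4$-approximation to the optimal welfare, and a lower bound of $2$ that holds already for binary signals. Lu, Sun and Zhou~\cite{LSZ22} improved the upper bound to about $3.315$. Very recently, Feldman~\cite{Feldman26} improved it to $3$, and proved that $3$ is optimal among universally truthful mechanisms when signal spaces are unrestricted.

\vspace{1ex}
\noindent{\bf Binary signals.}
When each signal is a single bit (oil or no oil), the optimal ratio is $2$, by a theorem of Amer and Talgam-Cohen~\cite{AT21}. Their proof does not yield an auction that one can run. It visits all $2^n$ signal profiles, and its decision at each profile depends on decisions propagated from others. They pose as an open problem the design of a tractable, ``on the fly'' version that receives the reports and computes the outcome for those reports only~\cite[Section~5]{AT21}; see also~\cite{LSZ22}. To our knowledge, no efficient mechanism has improved on the general-purpose ratios above in the binary case. The following instance shows the difficulty.

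\begin{example}[Running example]\label{eg:running}
There are three bidders with binary signals, and
\[
v_1=s_2+s_3,\qquad v_2=s_1+s_3,\qquad v_3=s_1+s_2 .
\]
A natural way to get ratio $2$ is to give the highest bidder the item with probability $1/2$. Bidder~$1$ is highest at $(0,1,1)$, so monotonicity makes her keep this probability at $(1,1,1)$. The same applies to bidders $2$ and $3$. The probabilities at $(1,1,1)$ then add up to $3/2$.
\end{example}

\noindent{\bf Overview of our contribution.}
(i)~We solve the open problem of~\cite{AT21}, with a simple rule that attains the optimal ratio in quadratic time (Sections~\ref{sec:rule} and~\ref{sec:universal}). (ii)~We show that the rule remains optimal for considerably larger classes of valuations and signal spaces, and we identify where it stops (Sections~\ref{sec:rule} and~\ref{sec:frontier}).

\subsection{An Optimal Auction, Computed on the Fly}

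\noindent{\bf Theorem:} (see Theorem~\ref{thm:universal})
For a single item, binary signals and SOS valuations, there is a universally truthful $2$-approximation that runs in $O(n^2)$ time, makes $O(n^2)$ value queries, and uses one random bit.
\vspace{0.1in}

The difficulty in Example~\ref{eg:running} resembles one in the work of Cohen, Feldman, Mohan and Talgam-Cohen~\cite{CFMT} on interdependent public projects. Their lower bound shows how the outcomes that welfare forces at low signals accumulate, through monotonicity, at a single high profile. Their upper bound, following~\cite{EFFGK19}, avoids this accumulation by \emph{exclusion}. An excluded agent creates no incentive constraints, and SOS limits the loss from the signals that are set to zero.

Excluding a random half of the bidders guarantees only a factor of $4$. We instead decide from the reports whether to exclude one particular bidder, the highest one. Serving a bidder whose signal is already high creates no obligation elsewhere, since she cannot raise her report. Serving a bidder whose signal is low creates an obligation at the profile where her signal is high. As in~\cite{AT21}, we therefore prefer to split the item between two high-signal bidders whose values add up to the optimum.

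The obstacle is that such a pair may be unusable, because half of the item is already owed to a third bidder. Finding out what is owed is what makes the algorithm of~\cite{AT21} recursive. We remove the recursion by a stricter test. The first bidder of the pair must match the highest bidder \emph{once the signal of the second is dropped}. This test guarantees that any bidder who is owed a share can replace the second member of the pair, so it can be applied without knowing who is owed. Being stricter, it creates more obligations. Our main lemma shows that still no more than two of them ever meet at one profile.

\subsection{Beyond SOS and Binary Signals}

The analysis uses a single inequality. Call a valuation $v$ \emph{$\beta$-robust} if $v(\s)\le\beta\,(v(0,\s_{-i})+v(0,\s_{-j}))$ for every profile $\s$ and all distinct bidders $i,j$. SOS valuations are $1$-robust. So are subadditive valuations, self-bounding valuations, and even some valuations with strong complementarities. We also allow larger signal spaces with \emph{one-step externalities}: a bidder's signal may affect her own value at every level, while her rivals are affected only by whether it reaches a threshold.

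\vspace{0.1in}
\noindent{\bf Theorem:} (see Theorem~\ref{thm:main} and Proposition~\ref{prop:tight})
For every $\beta\ge1$ and $\beta$-robust valuations with one-step externalities, there is a polynomial-time $2\beta$-approximation that is truthful in expectation. No better ratio is possible, even for binary signals and unbounded computation.
\vspace{0.1in}

Our mechanisms use only the probabilities $0$ and $1/2$. Proposition~\ref{prop:three} shows that such mechanisms cannot reach ratio $2$ once externalities have two steps.

\vspace{1ex}
\noindent{\bf Open problems.}
\emph{First}, we do not determine the optimal ratio of truthful-in-expectation mechanisms for SOS valuations with unrestricted signals. We know of no lower bound above $2$. \emph{Second}, the existence result of~\cite{AT21} extends to matroid constraints, whereas our efficient mechanism is for a single item. \emph{Third}, can universal truthfulness be achieved with ratio $2$ for all one-step externalities?

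\subsection{Additional Related Work}

\noindent{\bf Binary signals.}
The closest work is~\cite{AT21}. From it we take the use of two half-shares, the preference for high-signal pairs, and the principle that a low-signal bidder is served only if she is highest. The welfare inequality in our Lemma~\ref{lem:two} corresponds to their Lemma~1, and the first case of our Lemma~\ref{lem:three} to the base case of their Lemma~2. Our test for a pair, and the resulting non-recursive rule and its analysis, are new. Favoring high signals goes back to the \emph{High-if-possible} mechanism of Eden et al.~\cite{EFFG18} for approximate single-crossing.

Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of computing the best truthful mechanism for given valuations. As Feldman~\cite[Remark~3.2]{Feldman26} points out, their integrality theorem for binary signals turns the allocation of~\cite{AT21} into a universally truthful lottery. That argument also works with all $2^n$ profiles.

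\vspace{1ex}
\noindent{\bf Other valuation classes.}
Comparing a bidder with her rivals after zeroing a signal is a recurring device~\cite{LSZ22,EGZ22,EFGMM23,EFMM24}. The last three of these papers treat privately known valuation functions, and~\cite{EFGMM23} covers self-bounding valuations. Valuations that are subadditive over signals are studied in~\cite{MMR24}. Exclusion by random sampling originates in the design of competitive auctions~\cite{GHW01}.

\section{Preliminaries}\label{sec:prelim}

We define the model (Section~\ref{sub:model}), recall the facts we need on truthfulness (Section~\ref{sub:known}), and introduce our valuation classes (Section~\ref{sub:classes}).

\vspace{1ex}
\noindent{\bf Notation.}
We write $(b,\s_{-i})$ for the profile $\s$ with coordinate $i$ replaced by $b$. For $X\subseteq[n]$, the profile $\s_X$ agrees with $\s$ on $X$ and is zero elsewhere. Profiles are compared coordinatewise.

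\subsection{Single-Item Auctions with IDV}\label{sub:model}

Bidder $i\in[n]$ has a private signal $s_i\in\{0,1,\dots,k_i\}$, where $k_i\ge1$. Signals are \emph{binary} if $k_i=1$ for all $i$. Her value for the item is $v_i(\s)\ge0$, where the function $v_i$ is public and non-decreasing in every signal. The optimal welfare is $\OPT(\s)=\max_iv_i(\s)$. The \emph{leader} $\ell(\s)$ is the bidder of smallest index who attains this maximum.

A mechanism collects reports, gives the item to each bidder $i$ with probability $x_i(\s)$, where $\sum_ix_i(\s)\le1$, and charges payments. It is an \emph{$\alpha$-approximation} if $\sum_ix_i(\s)v_i(\s)\ge\OPT(\s)/\alpha$ for every $\s$. It accesses the valuations through \emph{value queries}, each returning one number $v_i(\s)$. Queries and arithmetic operations take unit time.

A mechanism is \emph{truthful in expectation} if, at every profile and whenever the others report truthfully, a truthful report maximizes a bidder's expected quasi-linear utility, and this utility is non-negative. It is \emph{universally truthful} if it is a lottery, drawn independently of the reports, over deterministic mechanisms with this property.

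\subsection{Implementability: What's Known}\label{sub:known}

An allocation rule is \emph{monotone} if each $x_i$ is non-decreasing in $s_i$. We use the following form of the standard characterization~\cite{RT16}. Appendix~\ref{apx} contains a proof.

\begin{lemma}\label{lem:implement}
\begin{enumerate}
\item Let $x$ be a monotone rule whose probabilities lie in $\{0,\gamma\}$ for some $\gamma>0$. Charge a bidder $i$ who receives the item the price $v_i(b,\s_{-i})$, where $b$ is her least report with $x_i(b,\s_{-i})=\gamma$, and charge the others nothing. This mechanism is truthful in expectation.
\item If each $v_i$ is strictly increasing in $s_i$, then every mechanism that is truthful in expectation has a monotone allocation rule.
\end{enumerate}
\end{lemma}

\subsection{Valuation Classes}\label{sub:classes}

A valuation $v$ is \emph{SOS} if, for every $i$ and $b<b'$, the difference $v(b',\s_{-i})-v(b,\s_{-i})$ is non-increasing in $\s_{-i}$. It is \emph{subadditive} if $v(\s)\le v(\s_X)+v(\s_{[n]\setminus X})$ for all $\s$ and $X$. It is \emph{self-bounding} if $\sum_i(v(\s)-v(0,\s_{-i}))\le v(\s)$ for all $\s$.

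\begin{definition}[Robust valuations]
For $\beta\ge1$, a valuation $v$ is \emph{$\beta$-robust} if for every $\s$ and all $i\ne j$,
\[
v(\s)\le\beta\,\big(v(0,\s_{-i})+v(0,\s_{-j})\big).
\]
\end{definition}

\begin{observation}\label{obs:classes}
SOS valuations, subadditive valuations and self-bounding valuations are all $1$-robust.
\end{observation}

The proof is in Appendix~\ref{apx}. The converse fails: for $n\ge3$ binary signals, $v(\s)=2^{s_1+\dots+s_n}$ is $1$-robust and belongs to none of the three classes. Our mechanisms take $\beta$ as a parameter. A reader interested only in SOS may set $\beta=1$ throughout.

\begin{definition}[One-step externalities]
Valuations have \emph{one-step externalities} if there are public thresholds $t_i\in\{1,\dots,k_i\}$ such that, for all $j\ne i$, the value $v_j(\s)$ depends on $s_i$ only through whether $s_i\ge t_i$.
\end{definition}

Binary signals are the special case $k_i=t_i=1$, and private values are another special case. Bidder $i$ is \emph{high} at $\s$ if $s_i\ge t_i$, and \emph{low} otherwise. Let $H(\s)$ be the set of high bidders. For $i\in H(\s)$, let
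\[
\s\dn{i}=(t_i-1,\s_{-i})
\]
be the profile in which $i$ reports her largest low signal. Since $\s\dn{i}\ge(0,\s_{-i})$, robustness implies that for every bidder $r$,
\begin{equation}\label{eq:robust}
v_r(\s)\le\beta\,\big(v_r(\s\dn{i})+v_r(\s\dn{j})\big)\qquad\text{for all distinct } i,j\in H(\s).
\end{equation}

\section{An Optimal Auction for One-Step Externalities}\label{sec:rule}

Throughout this section the valuations are $\beta$-robust and have one-step externalities. We motivate the mechanism in Section~\ref{sub:warmup} and define it in Section~\ref{sub:mechanism}. Section~\ref{sub:feasible} proves feasibility, and Section~\ref{sub:rest} proves the welfare guarantee and truthfulness.

\subsection{Warm-Up and Illustrations}\label{sub:warmup}

For $\beta=1$, our goal is to select at most two bidders whose values sum to at least $\OPT(\s)$, and to give each of them the item with probability $1/2$. In Example~\ref{eg:running}, the remedy is to exclude the leader at $(0,1,1)$. The values there are $(2,1,1)$, so the two high bidders can stand in for her. The next example shows that a large sum is not a sufficient reason to exclude the leader.

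\begin{example}[An unusable pair]\label{eg:unusable}
There are four bidders with binary signals, and
\[
v_1=1,\qquad v_2=v_3=5s_1,\qquad v_4=10s_1 .
\]
At $(1,1,1,0)$, the high bidders $2$ and $3$ together match the leader, bidder $4$. But at $(0,1,1,0)$ only bidder $1$ has a positive value, so she must be selected there, and hence also at $(1,1,1,0)$. One share remains, and it has to go to the leader.
\end{example}

The two examples differ in where the leader's advantage comes from. In Example~\ref{eg:running}, her advantage over one member of the pair disappears when the other member's signal is dropped. In Example~\ref{eg:unusable}, it is due to an outsider. Our test detects this difference.

\subsection{The Mechanism}\label{sub:mechanism}

\begin{definition}[Covers, claims and owed bidders]\label{def:cover}
Fix a profile $\s$, and let $\ell=\ell(\s)$. An ordered pair $(p,q)$ of distinct bidders in $H(\s)$ is a \emph{cover} at $\s$ if
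\begin{align}
\beta\,\big(v_p(\s)+v_q(\s)\big)&\ge\OPT(\s),\tag{C1}\label{C1}\\
v_p(\s)&\ge v_\ell(\s\dn{q}).\tag{C2}\label{C2}
\end{align}
A bidder \emph{claims} at $\s$ if she is the leader, she is low, and there is no cover at $\s$. A bidder $i$ is \emph{owed} at $\s$ if $i\in H(\s)$ and she claims at $\s\dn{i}$. Let $F(\s)$ be the set of owed bidders.
\end{definition}

The definition of a claim does not refer to the allocation at any other profile, so there is no recursion.

\begin{definition}[\textsf{Cover-or-Claim}]
Given reports $\s$, form a set $W(\s)$ as follows.
\begin{enumerate}
\item If the leader claims at $\s$, let $W(\s)=F(\s)\cup\{\ell(\s)\}$.
\item Otherwise, start from $F(\s)$. Add bidders of $H(\s)\setminus F(\s)$ in decreasing order of $v_i(\s)$, breaking ties by index, until the set has two members or none is left.
\end{enumerate}
Give the item to each member of $W(\s)$ with probability $1/2$, and charge the prices of Lemma~\ref{lem:implement}.
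\end{definition}

\begin{theorem}\label{thm:main}
For $\beta$-robust valuations with one-step externalities, \textsf{Cover-or-Claim} is feasible, is truthful in expectation, and is a $2\beta$-approximation. Its allocation is computed in $O(n^2)$ time and value queries. Its payment is computed in $O(n^2\log(1+\max_ik_i))$ time and value queries.
\end{theorem}

An owed bidder $i$ is the leader at $\s\dn{i}$. We will repeatedly use the consequence
\begin{equation}\label{eq:owed}
v_i(\s)\ge v_i(\s\dn{i})\ge v_r(\s\dn{i})\qquad\text{for all } i\in F(\s)\text{ and } r\in[n].
\end{equation}

\subsection{At Most Two Bidders Are Selected}\label{sub:feasible}

\begin{lemma}[Main lemma]\label{lem:three}
At every profile, at most two bidders are owed.
\end{lemma}

\begin{proof}
Suppose that three bidders, say $1,2,3$, are owed at $\s$. For $i,j\in\{1,2,3\}$, write $w_j=v_j(\s)$ and $w_j^i=v_j(\s\dn{i})$. By~\eqref{eq:robust},
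\begin{equation}\label{eq:w}
w_1\le\beta(w_1^2+w_1^3),\qquad w_2\le\beta(w_2^1+w_2^3),\qquad w_3\le\beta(w_3^1+w_3^2).
\end{equation}

Let $\{i,p,q\}=\{1,2,3\}$. At $\s\dn{i}$, bidder $i$ is the leader, bidders $p$ and $q$ are high, and neither $(p,q)$ nor $(q,p)$ is a cover. Condition~\eqref{C1} is the same for these two pairs. If it fails, we say that $i$ has \emph{type A}. Since $\OPT(\s\dn{i})=w_i^i\le w_i$, in this case
\begin{equation}
\beta(w_p^i+w_q^i)<w_i.\tag{A}
\end{equation}
Otherwise~\eqref{C2} fails for both pairs, and we say that $i$ has \emph{type B}. Its failure for $(p,q)$ gives $w_p^i<v_i((\s\dn{i})\dn{q})\le v_i(\s\dn{q})$, and symmetrically for $(q,p)$. Thus
\begin{equation}
w_p^i<w_i^q\qquad\text{and}\qquad w_q^i<w_i^p.\tag{B}
\end{equation}
Up to renaming the three bidders, there are four cases.

\emph{All have type A.} Adding the three inequalities (A) gives $\beta\sum_{i\ne j}w_j^i<w_1+w_2+w_3$. Adding the three inequalities~\eqref{eq:w} gives the opposite.

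\emph{Bidders $1,2$ have type A, and bidder $3$ has type B.} By (B) for bidder $3$, we have $w_2^3<w_3^1$ and $w_1^3<w_3^2$. Together with~\eqref{eq:w} and (A), this yields
\begin{align*}
w_2&\le\beta(w_2^1+w_2^3)<\beta(w_2^1+w_3^1)<w_1,\\
w_1&\le\beta(w_1^2+w_1^3)<\beta(w_1^2+w_3^2)<w_2,
\end{align*}
a contradiction.

\emph{Bidders $1,2$ have type B, and bidder $3$ has type A.} By (B) for bidders $1$ and $2$, we have $w_3^1<w_1^2<w_2^3$ and $w_3^2<w_2^1<w_1^3$. Hence
\[
w_3\le\beta(w_3^1+w_3^2)<\beta(w_2^3+w_1^3)<w_3,
\]
a contradiction.

\emph{All have type B.} Applying (B) to bidders $2$, $3$ and $1$ in turn gives $w_1^2<w_2^3<w_3^1<w_1^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
If two bidders are owed at $\s$, then in some order they form a cover at $\s$. In particular, nobody claims at $\s$.
\end{lemma}

\begin{proof}
Name the two bidders $p$ and $q$ so that $v_p(\s)\ge v_q(\s)$, and let $\ell=\ell(\s)$. By~\eqref{eq:owed} and~\eqref{eq:robust},
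\[
\beta\,\big(v_p(\s)+v_q(\s)\big)\ge\beta\,\big(v_\ell(\s\dn{p})+v_\ell(\s\dn{q})\big)\ge\OPT(\s),
\]
which is~\eqref{C1}. Moreover, $v_p(\s)\ge v_q(\s)\ge v_\ell(\s\dn{q})$ by~\eqref{eq:owed}, which is~\eqref{C2}.
\end{proof}

The two lemmas together show that $|W(\s)|\le2$ at every profile.

\subsection{Welfare and Truthfulness}\label{sub:rest}

\begin{lemma}\label{lem:welfare}
At every profile, $\beta\sum_{i\in W(\s)}v_i(\s)\ge\OPT(\s)$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\s)$. If $\ell$ claims, then $\ell\in W(\s)$ and we are done. If $|F(\s)|=2$, apply Lemma~\ref{lem:two}. So assume that nobody claims and that $|F(\s)|\le1$. Then $W(\s)$ has the largest total value among the subsets of $H(\s)$ that contain $F(\s)$ and have at most two members. It suffices to exhibit one such subset with total value at least $\OPT(\s)/\beta$.

If $\ell$ is high, take $F(\s)\cup\{\ell\}$. If $\ell$ is low, then there is a cover $(p,q)$, since $\ell$ does not claim. If $F(\s)\subseteq\{p,q\}$, take $\{p,q\}$ and use~\eqref{C1}. Otherwise $F(\s)=\{i\}$ with $i\notin\{p,q\}$, and we take $\{i,p\}$. By~\eqref{eq:owed}, \eqref{C2} and~\eqref{eq:robust},
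\[
\beta\,\big(v_i(\s)+v_p(\s)\big)\ge\beta\,\big(v_\ell(\s\dn{i})+v_\ell(\s\dn{q})\big)\ge\OPT(\s).\qedhere
\]
\end{proof}

For binary signals, monotonicity is immediate: a selected low bidder claims, and so she is owed after raising her signal. For larger signal spaces we must also consider increases that do not cross the threshold.

\begin{lemma}\label{lem:noclaim}
Let $i$ be high at $\uu$, and let $\uu'=(u_i+1,\uu_{-i})$ be a profile. If a bidder $r$ claims at $\uu'$, then she claims at $\uu$.
\end{lemma}

\begin{proof}
The two profiles have the same high bidders, so $r$ is low at both and $r\ne i$. Among the values, only that of $i$ can change. Hence $v_r(\uu)=v_r(\uu')=\OPT(\uu')\ge\OPT(\uu)$, and the two optima are equal. Every bidder who attains the optimum at $\uu$ therefore attains it at $\uu'$, so $r=\ell(\uu)$.

Suppose that $(p,q)$ is a cover at $\uu$. In passing to $\uu'$, the left-hand sides of~\eqref{C1} and~\eqref{C2} do not decrease, and the optimum is unchanged. Also $v_r(\uu\dn{q})=v_r((\uu')\dn{q})$, because these profiles are equal if $q=i$, and otherwise differ at most in which high signal $i$ reports. So $(p,q)$ is a cover at $\uu'$, contradicting the claim of $r$.
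\end{proof}

\begin{lemma}\label{lem:monotone}
If $i\in W(\s)$ and $\s'=(s_i+1,\s_{-i})$ is a profile, then $i\in W(\s')$.
\end{lemma}

\begin{proof}
\emph{Case 1: $i$ is low at both profiles.} A low bidder is selected only if she claims, so $i$ claims at $\s$. The values of the others are the same at $\s'$, so $i$ remains the leader. For any pair of high bidders, the left-hand sides of~\eqref{C1} and~\eqref{C2} are unchanged, and the right-hand sides do not decrease. Thus there is still no cover, and $i$ claims at $\s'$.

\emph{Case 2: $i$ is low at $\s$ and high at $\s'$.} Then $i$ claims at $\s=(\s')\dn{i}$, so $i\in F(\s')\subseteq W(\s')$.

\emph{Case 3: $i$ is high at both profiles.} Here $\s\dn{i}=(\s')\dn{i}$, so $i$ is owed at both profiles or at neither. In the former case we are done. In the latter, nobody claims at $\s$, and $i$ was added in Step~2. Lemma~\ref{lem:noclaim} with $\uu=\s$ shows that nobody claims at $\s'$. The same lemma with $\uu=\s\dn{j}$, for each high $j\ne i$, shows that $F(\s')\subseteq F(\s)$.

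At $\s$, at most $1-|F(\s)|$ bidders of $H(\s)\setminus F(\s)$ precede $i$ in the order of Step~2. No bidder overtakes $i$ at $\s'$, since only her value changes. So the number of bidders of $H(\s')\setminus F(\s')$ who precede her is at most
\[
1-|F(\s)|+|F(\s)\setminus F(\s')|=1-|F(\s')|,
\]
and she is added at $\s'$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility follows from Lemmas~\ref{lem:three} and~\ref{lem:two}. The expected welfare is $\frac12\sum_{i\in W(\s)}v_i(\s)$, which is at least $\OPT(\s)/(2\beta)$ by Lemma~\ref{lem:welfare}. Truthfulness follows from Lemmas~\ref{lem:monotone} and~\ref{lem:implement}.

To test for a claim at a profile $\uu$, query all values at $\uu$, and query the leader's value at $\uu\dn{q}$ for each high $q$. Both conditions on a cover become easier as $v_p(\uu)$ grows, so for each $q$ it suffices to try the highest-valued high bidder $p\ne q$. A test thus takes $O(n)$ time and at most $2n$ queries. Computing $W(\s)$ requires one test at $\s$ and one at each $\s\dn{i}$. The winner's least selected report is found by binary search.
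\end{proof}

\section{Universal Truthfulness with One Coin}\label{sec:universal}

For binary signals, we now split \textsf{Cover-or-Claim} into two deterministic truthful auctions. This amounts to labeling the members of each $W(\s)$ with distinct colors from $\{0,1\}$, in such a way that a bidder keeps her color when she raises her signal. The point is that the colors can also be computed on the fly.

\begin{theorem}\label{thm:universal}
For binary signals and $\beta$-robust valuations, there are two deterministic truthful mechanisms whose uniform mixture is a $2\beta$-approximation. Each computes its allocation and payment in $O(n^2)$ time and value queries. In particular, SOS valuations admit a universally truthful $2$-approximation with these resources and one random bit.
\end{theorem}

\begin{proof}
Consider the directed graph on $\{0,1\}^n$ that has an arc from $\uu$ to $(1,\uu_{-i})$ whenever $i$ claims at $\uu$. We call $i$ the \emph{owner} of this arc. At most one arc leaves each profile, and the arcs entering $\uu$ correspond to the bidders of $F(\uu)$. By Lemmas~\ref{lem:three} and~\ref{lem:two}, at most two arcs enter a profile, and if two enter then none leaves. Every arc turns a zero into a one, so directed paths have at most $n$ arcs.

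\emph{Coloring the arcs.} Given an arc $e$, follow the outgoing arcs from its head until reaching a profile $\z$ with no outgoing arc. Let $d$ be the number of arcs traversed after $e$. Let $j\in F(\z)$ be the owner of the last arc, which is $e$ itself if $d=0$. Define
\[
c(e)=\begin{cases}d\bmod2&\text{if } j=\min F(\z),\\ (d+1)\bmod2&\text{otherwise.}\end{cases}
\]
Two arcs that meet at a profile $\uu$ receive different colors. Indeed, if both enter $\uu$, then $\z=\uu$ and $d=0$ for both, and exactly one of them is owned by $\min F(\uu)$. If one enters and the other leaves, then they share $\z$ and $j$, and their values of $d$ differ by one.

\emph{The two auctions.} At $\s$, give each owed or claiming bidder the color of the arc at $\s$ that she owns. Give the other members of $W(\s)$ the unused colors, in order of index. The members of $W(\s)$ then have distinct colors. For $c\in\{0,1\}$, auction $c$ gives the item to the member with color $c$, and withholds it if there is none. The uniform mixture serves each member of $W(\s)$ with probability $1/2$, so it is a $2\beta$-approximation by Lemma~\ref{lem:welfare}.

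If a low bidder $i$ wins auction $c$ at $\s$, then she owns the arc from $\s$ to $(1,\s_{-i})$, and this arc has color $c$. She therefore wins auction $c$ at $(1,\s_{-i})$ too. So each auction is monotone, and Lemma~\ref{lem:implement} with $\gamma=1$ makes it truthful. The price is explicit: the winner $i$ pays $v_i(0,\s_{-i})$ if she is owed, and $v_i(\s)$ otherwise.

\emph{Running time.} At most two arcs meet at $\s$. Coloring one of them takes at most $n$ claim tests to reach $\z$, and at most $n$ more to find $F(\z)$. Each test takes $O(n)$ time and queries. The last statement of the theorem follows from Observation~\ref{obs:classes}.
\end{proof}

\section{The Frontier of the Guarantee}\label{sec:frontier}

\subsection{The Ratio Is Optimal}

For SOS valuations, no mechanism that is truthful in expectation has a ratio below $2$, even with two bidders and binary signals~\cite{EFFGK19}. A variant of a construction from~\cite{EFFG18} shows that our dependence on $\beta$ is optimal too.

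\begin{proposition}\label{prop:tight}
For every $\beta\ge1$ and $\alpha<2\beta$, there are $\beta$-robust valuations over binary signals for which no mechanism that is truthful in expectation is an $\alpha$-approximation.
\end{proposition}

\begin{proof}
For $\varepsilon>0$, let
\[
v_i(\s)=\varepsilon s_i+\Big(1+(2\beta-1)\prod_{j\ne i}s_j\Big).
\]
The first summand is additive, and hence $\beta$-robust. The second always lies in $[1,2\beta]$, so it is $\beta$-robust too, and so is the sum.

At the all-ones profile, some bidder $i$ wins with probability at most $1/n$. By Lemma~\ref{lem:implement}, the same holds when she alone lowers her signal. At that profile her value is $2\beta$, and every other value is $1+\varepsilon$. The expected welfare is at most $2\beta/n+1+\varepsilon$, which is less than $2\beta/\alpha$ for large $n$ and small $\varepsilon$.
\end{proof}

\subsection{Half-Shares Fail with Two-Step Externalities}

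The last result explains the restriction on externalities in Theorem~\ref{thm:main}. We include it to delimit the method; obstacles to larger signal spaces are also discussed in~\cite{AT21}.

\begin{proposition}\label{prop:three}
There are three bidders with SOS valuations, each with at most three signals, for which no truthful-in-expectation $2$-approximation has all its allocation probabilities in $\{0,1/2\}$.
\end{proposition}

\begin{proof}
Let $s_1\in\{0,1\}$ and $s_2,s_3\in\{0,1,2\}$. Writing $[\cdot]$ for an indicator, let
\[
v_1=\tfrac{s_1}{10}+2[s_2\ge1]+2[s_3\ge1],\qquad
v_2=\tfrac{s_2}{10}+5s_1+3[s_3=2],\qquad
v_3=\tfrac{s_3}{10}+5s_1+3[s_2=2].
\]
These valuations are additive across signals, and hence SOS. A mechanism as in the statement selects at most two bidders, with total value at least $\OPT(\s)$. By Lemma~\ref{lem:implement}, its selection is monotone.

At $(1,1,1)$ the values are $(4.1,5.1,5.1)$, so bidder $2$ or bidder $3$ is selected. By symmetry, assume that bidder $2$ is. At $(0,2,1)$ the values are $(4,0.2,3.1)$, so bidder $1$ is selected. At $(1,2,0)$ the values are $(2.1,5.2,8)$, so bidder $3$ is selected. Monotonicity now forces all three bidders to be selected at $(1,2,1)$, a contradiction.
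\end{proof}

Proposition~\ref{prop:three} does not rule out a $2$-approximation that uses other probabilities.

\appendix
\section{Proofs from Section~\ref{sec:prelim}}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
Fix $i$ and $\s_{-i}$. For the first part, if no report gives $i$ a positive probability, then her utility is always zero. Otherwise, reports below $b$ give her utility zero, and every other report gives her expected utility $\gamma\,(v_i(\s)-v_i(b,\s_{-i}))$. This quantity is non-negative if $s_i\ge b$ and non-positive if $s_i<b$. So a truthful report is optimal and yields non-negative utility.

For the second part, let $b<b'$ be two signals of $i$. Add the constraint that a bidder with signal $b$ does not gain by reporting $b'$ to the constraint with the roles reversed. The payments cancel, leaving
\[
\big(v_i(b',\s_{-i})-v_i(b,\s_{-i})\big)\big(x_i(b',\s_{-i})-x_i(b,\s_{-i})\big)\ge0 .
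\]
The first factor is positive, so the second is non-negative.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:classes}]
Fix $\s$ and $i\ne j$, and note that $\s_{\{i\}}\le(0,\s_{-j})$. If $v$ is SOS, then $v(\s)-v(0,\s_{-i})\le v(\s_{\{i\}})-v(\mathbf 0)\le v(\s_{\{i\}})$. If $v$ is subadditive, the same bound on $v(\s)-v(0,\s_{-i})$ follows by taking $X=\{i\}$. In both cases $v(\s)\le v(0,\s_{-i})+v(0,\s_{-j})$.

If $v$ is self-bounding, then every term of the defining sum is non-negative. Keeping only the terms of $i$ and $j$ gives $2v(\s)-v(0,\s_{-i})-v(0,\s_{-j})\le v(\s)$, which is the same inequality.
\end{proof}

\end{document}
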